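\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\tor}{\mathrm{tor}}

\title{An elementary proof of the mobility theorem\\ for Pauli stabilizer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Ruba and Yang that all local excitations of a saturated, translation invariant 2D Pauli stabilizer code are mobile. The qudits may have composite and unequal dimensions, and the lattice may have additional finite directions. The proof has two steps. Hilbert's basis theorem shows that every local excitation is created by an infinite Pauli operator confined to a strip. The pigeonhole principle then extracts from this operator a finite one which moves the excitation. No homological algebra is needed. As a supplement, we recover by the same two arguments the bounds on Krull dimensions of all charge modules in any spatial dimension.
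\end{abstract}

\tableofcontents

\section{Introduction}

A Pauli stabilizer code is a lattice model defined by commuting products of clock and shift matrices. In the toric code \cite{Kitaev}, a violated stabilizer can be carried across the lattice by a string operator. In three dimensions there are codes whose topological charges cannot be moved in this way \cite{HaahCubic}. The mobility theorem says that this never happens for translation invariant 2D codes with a unique ground state in infinite volume, or more generally for saturated 2D codes. It is what makes it possible to attach an anyon model to every such code.

The theorem is due to Bomb\'in \cite{Bombin} for qubits, to Haah \cite{Haah} for qudits of prime dimension, and to Ruba and Yang \cite[Corollary 37]{RY} in general. Ruba and Yang identify the charges with an $\Ext$ module over the group ring of the lattice. They show that this ring is Gorenstein, with a quasi-Frobenius ring of fractions, and deduce a bound on the Krull dimension of $\Ext$. Finally they convert the bound into a statement about translations. They later gave a second proof of finiteness of the charge module, for Lagrangian codes, based on a bulk-boundary correspondence \cite{RYWitt}. The dimension bounds have since been placed in a more general homological framework \cite{Shirley}.

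In this article we construct the operators which move an excitation directly. The stabilizers supported in a half-plane are generated by translates of finitely many of them, so a local excitation is invisible to those supported in a distant half-plane. In a saturated code it remains invisible in the union of two opposite distant half-planes. It is therefore created by an operator $u$ in the strip between them. Among many translates of $u$, two must agree on a pair of thick cross-sections of the strip. Their difference, cut off at these cross-sections, moves the excitation. Apart from the pigeonhole principle, this uses only Hilbert's basis theorem and extension of characters of abelian groups. It involves no resolutions, no localization and no boundary theory, and it treats all qudit dimensions alike.

The individual ideas have precedents. Passing from invisibility in a region to an operator supported outside it, and splitting an operator into distant pieces, are familiar from the cleaning arguments of Bravyi and Terhal \cite{BT}. Stabilizers in half-spaces are central to \cite{Liang,RYWitt}, and the range of their generators is estimated in \cite{Han}. Closest to our second step is the argument of Liang, Yang, Iosue and Chen \cite[Lemma 1]{Liang}, who move boundary anyons along a boundary by applying the pigeonhole principle to truncated strings. Its higher-dimensional version compares the volume of a box with its surface, as in Moore's Garden of Eden theorem \cite{Moore}. Our contribution is the observation that these ideas, applied directly to bulk excitations, already prove the whole theorem.

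Section 2 fixes the definitions. Section 3 contains the complete proof of the mobility theorem. Section 4, on which Section 3 does not depend, reuses the two arguments to reprove related results of \cite{RY}: the equivalence of two definitions of a saturated code, and the dimension bounds for all charge modules. Section 5 gives two examples. The textbook facts that we use are stated in Appendix A.

Two matters are left aside. We do not estimate the width of the strip, which would require an effective basis theorem. We also do not revisit the \v Cech description of charges and of their braiding in \cite{RY}, which takes mobility as its hypothesis.

\section{Stabilizer codes and excitations}

In this section we recall the setting of \cite{RY}. Fix an integer $n\geq 2$ and a finitely generated abelian group $\Lambda=\ZZ^D\oplus\Lambda_{\tor}$, with $\Lambda_{\tor}$ finite. For a site $\lambda\in\Lambda$, let $\lambda_1,\dots,\lambda_D$ be its coordinates in $\ZZ^D$ and put $|\lambda|=\max_i|\lambda_i|$. Let $R=\ZZ_n[\Lambda]$ be the group ring. Its monomials are written $x^\lambda$, and $x_1,\dots,x_D$ correspond to the basis of $\ZZ^D$. This ring is Noetherian (Lemma \ref{lem:Hilbert}).

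For a finite $\ZZ_n$-module $A$, let $A[[\Lambda]]$ be the $R$-module of formal sums $u=\sum_\lambda u_\lambda x^\lambda$ with $u_\lambda\in A$, and let $A[\Lambda]$ be the submodule of finite sums. Every $R$-linear map $T:A[\Lambda]\to B[\Lambda]$ between such modules has a finite \emph{range} $w$, meaning that $(Tu)_\lambda$ depends only on the $u_\mu$ with $|\mu-\lambda|\leq w$. The same local rule extends $T$ to an $R$-linear map of formal sums.

\begin{defn}
Let $P_0$ be a finite $\ZZ_n$-module with a nondegenerate alternating form $\omega_0:P_0\times P_0\to\ZZ_n$. Put $P=P_0[\Lambda]$, $\widehat P=P_0[[\Lambda]]$ and
\begin{equation}
\omega(p,u)=\sum_{\lambda\in\Lambda}\omega_0(p_\lambda,u_\lambda),\qquad p\in P,\ u\in\widehat P.
\end{equation}
For a submodule $L\subset P$, let $L^\omega$ be its orthogonal complement in $P$, which is again a submodule. A \emph{stabilizer code} is a pair $\mathfrak C=(L,P)$ with $L\subset L^\omega$. It is \emph{saturated} if $L=L^{\omega\omega}$ and \emph{Lagrangian} if $L=L^\omega$.
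\end{defn}

Elements of $P$ are local Pauli operators modulo phases, elements of $\widehat P$ are their infinite products, and $\omega$ is the commutator phase. Qudits of dimensions $n_1,\dots,n_q$ dividing $n$ correspond to $P_0=\bigoplus_j\ZZ_{n_j}^2$. The Lagrangian condition expresses uniqueness of the ground state, and it implies saturation.

The map $P_0\to\Hom(P_0,\ZZ_n)$ induced by $\omega_0$ is an injection between groups of equal order, so it is bijective. Applying this at each site, we see that every additive map $P\to\ZZ_n$ equals $\omega(\cdot,u)$ for a unique $u\in\widehat P$.

\begin{defn}
A \emph{local excitation} is an additive map $e:L\to\ZZ_n$ such that, for each $l\in L$, only finitely many of the values $e(x^\lambda l)$ are nonzero. Local excitations form an $R$-module $L^*$, with $(x^\lambda e)(l)=e(x^{-\lambda}l)$. An operator $u\in\widehat P$ \emph{creates} $e$ if $e=\omega(\cdot,u)|_L$. The \emph{charge module} $Q(\mathfrak C)$ is the quotient of $L^*$ by the excitations created by elements of $P$. We say that all local excitations are \emph{mobile} if a subgroup of finite index in $\Lambda$ acts trivially on $Q(\mathfrak C)$.
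\end{defn}

In \cite{RY} a functional $e$ is usually packaged as the $R$-valued map $l\mapsto\sum_\lambda e(x^\lambda l)x^\lambda$, and likewise for $\omega$. This gives the same $L^\omega$, $L^*$ and $Q(\mathfrak C)$.

Choose generators $g_1,\dots,g_s$ of the module $L$, and record a functional $e$ on $L$ by its syndrome
\begin{equation}
\sum_{\lambda\in\Lambda}\big(e(x^\lambda g_1),\dots,e(x^\lambda g_s)\big)\,x^\lambda .
\end{equation}
This identifies $L^*$ with a submodule of $R^s$, so $L^*$ is finitely generated. The assignment $p\mapsto\omega(\cdot,p)|_L$ becomes an $R$-linear map $\epsilon:P\to R^s$ with kernel $L^\omega$. We have $Q(\mathfrak C)=L^*/\epsilon P$, and $u\in\widehat P$ creates $e$ exactly when $\epsilon u=e$.

\section{Mobility theorem}

We first create an excitation by an operator in a strip, and then cut a finite piece out of a combination of translates of that operator.

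\begin{lem}\label{lem:strip}
Let $\mathfrak C$ be saturated, $e\in L^*$ and $1\leq i\leq D$. Then $e$ is created by some $u\in\widehat P$ supported in a strip $|\lambda_i|<N$.
\end{lem}
\begin{proof}
Let $P_{\geq N}$ and $P_{\leq -N}$ consist of the elements of $P$ supported in the half-spaces $\lambda_i\geq N$ and $\lambda_i\leq -N$. Two statements hold for all large $N$.

(a) \emph{$e$ vanishes on $L\cap P_{\geq N}$ and on $L\cap P_{\leq -N}$.} The monomials $x^\lambda$ with $\lambda_i\geq0$ span a Noetherian ring, over which $P_{\geq0}$ is finitely generated. Hence $L\cap P_{\geq0}$ has finitely many generators $l_j$ over this ring. Then $L\cap P_{\geq N}=x_i^N(L\cap P_{\geq0})$ is spanned by the $x^\lambda l_j$ with $\lambda_i\geq N$. Since $e$ is local, it vanishes on all of them for large $N$. The other half-space is symmetric.

(b) \emph{If $p_+\in P_{\geq N}$, $p_-\in P_{\leq -N}$ and $p_++p_-\in L$, then $p_\pm\in L$.} The group $L^\omega$ is spanned by the translates of finitely many elements. For large $N$, no such translate $h$ meets both half-spaces. So one term of $\omega(h,p_+)+\omega(h,p_-)=0$ vanishes, and therefore both do. Thus $p_\pm\in L^{\omega\omega}=L$.

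Put $P'=P_{\geq N}+P_{\leq -N}$. By (a) and (b), $e$ vanishes on $L\cap P'$, so $l+p'\mapsto e(l)$ is a well-defined functional on $L+P'$. Extend it to $P$ (Lemma \ref{lem:extend}) and write the extension as $\omega(\cdot,u)$. Then $u$ creates $e$. Being orthogonal to $P'$, it is supported in the strip.
\end{proof}

Let $J\subset\{1,\dots,D\}$. We say that a formal sum is \emph{extended along $J$} if each coordinate $\lambda_i$ with $i\notin J$ is bounded on its support. Let $R_J\subset R$ be the ring of Laurent polynomials in the $x_j$ with $j\in J$. The mobility theorem needs only the first part of the next lemma.

\begin{lem}\label{lem:cut}
Let $T:A[\Lambda]\to B[\Lambda]$ be $R$-linear, with $A,B$ finite. Suppose that $b\in B[\Lambda]$ equals $Tu$ for some $u\in A[[\Lambda]]$ extended along $J\neq\emptyset$.
\begin{enumerate}
\item If $J=\{i\}$, then $(x_i^m-1)b\in T(A[\Lambda])$ for some $m>0$.
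\item In general, $fb\in T(A[\Lambda])$ for some nonzero $f\in R_J$ with coefficients $0,\pm1$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose an integer $w\geq1$ which bounds both the range of $T$ and $|\lambda|$ on the support of $b$. For $r\geq1$ consider the shell
\begin{equation}
S_r=\{\lambda\in\Lambda \mid r+w<|\lambda|\leq r+3w\}.
\end{equation}
Suppose that $f\in R_J$ is supported in $|\lambda|\leq r$ and that $fu$ vanishes on $S_r$. Let $v\in A[\Lambda]$ be the restriction of $fu$ to $|\lambda|\leq r+w$. Then
\begin{equation}
Tv=fb.
\end{equation}
Indeed, for $|\lambda|>r+2w$ both sides vanish. For $|\lambda|\leq r+2w$ they agree, because $fb=T(fu)$ and $v$ coincides with $fu$ on $|\lambda|\leq r+3w$.

It remains to find $f$. Let $k=|J|$. All products $fu$ with $f\in R_J$ are supported in one region of the form $\{\lambda \mid |\lambda_i|<N \text{ for } i\notin J\}$, which meets $S_r$ in $O(r^{k-1})$ sites. Hence they have at most $C^{r^{k-1}}$ different restrictions to $S_r$, with $C$ independent of $r$.

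1. Here $k=1$. For $r\geq C$, two of $u,x_iu,\dots,x_i^ru$ agree on $S_r$. The difference of the two monomials has the form $f=x_i^a(x_i^m-1)$, and $x_i^a$ is invertible.

2. There are $2^{(2r+1)^k}$ elements of $R_J$ with coefficients $0,1$ and support in $|\lambda|\leq r$. For large $r$, two of them give the same restriction. Let $f$ be their difference.
\end{proof}

\begin{prop}\label{prop:mobile}
If $D=1$, or if $D=2$ and $\mathfrak C$ is saturated, then all local excitations of $\mathfrak C$ are mobile.
\end{prop}
\begin{proof}
Let $e\in L^*$ and $1\leq i\leq D$. Then $e=\epsilon u$ for some $u$ extended along $\{i\}$. For $D=2$ this is Lemma \ref{lem:strip}, applied to the other coordinate. For $D=1$ any extension $\omega(\cdot,u)$ of $e$ to $P$ will do. By Lemma \ref{lem:cut}, $x_i^m$ fixes the class of $e$ in $Q(\mathfrak C)$ for some $m>0$. Take a common multiple $m$ of these exponents, over all $i$ and over a finite set of generators of $L^*$. Then $m\ZZ^D$ acts trivially on $Q(\mathfrak C)$.
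\end{proof}

The statement in \cite{RY} also translates mobility into the language of Krull dimension. Here $\dim M$ is the dimension of the ring $R/\Ann(M)$, and the zero module has dimension $-\infty$.

\begin{cor}[Mobility theorem]\label{cor:main}
For any stabilizer code the following are equivalent:
\begin{enumerate}
\item all local excitations are mobile,
\item $\dim Q(\mathfrak C)\leq0$,
\item $Q(\mathfrak C)$ is finite.
\end{enumerate}
These conditions hold if $D=1$, or if $D=2$ and $\mathfrak C$ is saturated. In particular they hold for all Lagrangian 2D codes.
\end{cor}
\begin{proof}
Let $S=R/\Ann(Q(\mathfrak C))$.

$1\Rightarrow2$: $S$ is a quotient of $\ZZ_n[\Lambda/\Gamma]$ for some $\Gamma$ of finite index, so it is finite.

$2\Rightarrow3$: $S$ is finite by Lemma \ref{lem:dim}, and $Q(\mathfrak C)$ is finitely generated over $S$.

$3\Rightarrow1$: The kernel of an action of $\Lambda$ on a finite set has finite index.

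The remaining assertions are Proposition \ref{prop:mobile}.
\end{proof}

\begin{rmk}\label{rmk:bound}
For $D=2$, the operator which moves $e$ lies in the strip provided by Lemma \ref{lem:strip}. For $r\geq N$ this strip meets $S_r$ in $4w(2N-1)|\Lambda_{\tor}|$ sites. Hence $e$ can be moved by some distance $0<m\leq|P_0|^{4w(2N-1)|\Lambda_{\tor}|}$.
\end{rmk}

\section{Saturation and higher charges}

In this section $D$ is arbitrary. We show that the arguments of Section 3 also yield two results which \cite{RY} derives from the theory of Gorenstein rings.

\subsection{Saturated codes}

An element of an $R$-module is torsion if it is annihilated by some non-zero-divisor of $R$. In \cite{RY} saturation is described both by $L=L^{\omega\omega}$ and by the absence of torsion in $P/L$. The next proposition shows that the two conditions agree, so Corollary \ref{cor:main} holds with either one.

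\begin{prop}\label{prop:sat}
The module $P/L^{\omega\omega}$ embeds in some $R^t$, and $Z(\mathfrak C)=L^{\omega\omega}/L$ is the torsion submodule of $P/L$.
\end{prop}
\begin{proof}
The construction of $\epsilon$, applied to $t$ generators of $L^\omega$, gives a map $P\to R^t$ with kernel $L^{\omega\omega}$. This proves the first claim and shows that all torsion of $P/L$ lies in $Z(\mathfrak C)$.

Conversely, let $p\in L^{\omega\omega}$. The functional $\omega(p,\cdot)$ on $P$ vanishes on $L^\omega=\ker\epsilon$, so it descends to $\epsilon P$ and then extends to $R^s$. Thus there are $u_{j\lambda}\in\ZZ_n$ such that
\begin{equation}
\omega(p,q)=\sum_{j,\lambda}u_{j\lambda}\,\omega(x^\lambda g_j,q)\qquad\text{for all }q\in P.
\end{equation}
By nondegeneracy, $p=\sum_{j,\lambda}u_{j\lambda}x^\lambda g_j$. In other words $p=\sigma u$ for a formal sum $u$, where $\sigma:R^s\to P$ sends the basis vectors to the $g_j$. If $D=0$, the sum is finite and $p\in L$. Otherwise Lemma \ref{lem:cut} with $J=\{1,\dots,D\}$ gives $fp\in\sigma(R^s)=L$. The lexicographically leading coefficient of $f$ is $\pm1$, so $f$ is not a zero-divisor.
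\end{proof}

\subsection{Dimensions of charge modules}

The higher charge modules of \cite{RY} are
\begin{equation}
Q^i(\mathfrak C)=\Ext^{i+1}_R(\overline{P/L},R),\qquad i\geq0,
\end{equation}
where the bar twists the action of $R$ by $x^\lambda\mapsto x^{-\lambda}$. Since their definition is homological, we now need a homological form of Lemma \ref{lem:strip}. Let $W_J\subset\ZZ_n[[\Lambda]]$ be the module of formal sums extended along $J$, so that $W_\emptyset=R$.

\begin{lem}\label{lem:inj}
The injective dimension of $W_J$ over $R$ is at most $D-|J|$.
\end{lem}
\begin{proof}
We first reprove a classical fact: if $I$ is an injective module over a Noetherian ring $S$, then $I[y^{\pm1}]$ has injective dimension at most $1$ over $S[y^{\pm1}]$. By Lemma \ref{lem:Baer}, it suffices to show that $\Ext^2(M,I[y^{\pm1}])=0$ whenever $M$ is the cokernel of a map $\tau:F\to F'$ of free $S[y^{\pm1}]$-modules of finite rank. This means that every homomorphism $\ker\tau\to I[y^{\pm1}]$ must extend to $F$.

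Taking the coefficient of $y^0$ identifies homomorphisms into $I[y^{\pm1}]$ with $S$-linear maps $e$ into $I$ which are local, in the sense that for each $l$ only finitely many $e(y^al)$ are nonzero. Follow the proof of Lemma \ref{lem:strip} with $\ker\tau\subset F$ in place of $L\subset P$, defining half-spaces by the exponent of $y$. Statement (a) holds because $S[y]$ and $S[y^{-1}]$ are Noetherian. Statement (b) holds because $\tau p_+$ and $\tau p_-$ involve disjoint sets of powers of $y$ for large $N$. Since $I$ is injective, $e$ extends to an $S$-linear map $F\to I$ vanishing on $F_{\geq N}+F_{\leq -N}$. Such a map is local, which proves the fact.

Apply this to each term of an injective resolution of an $S$-module $X$. By dimension shifting, passing from $X$ to $X[y^{\pm1}]$ raises the injective dimension by at most one.

Now let $\Lambda_J=\{\lambda\in\Lambda\mid\lambda_i=0\text{ for }i\notin J\}$. Over $\ZZ_n[\Lambda_J]$, the module $\ZZ_n[[\Lambda_J]]$ represents the functor $\Hom_{\ZZ_n}(-,\ZZ_n)$, so it is injective by Lemma \ref{lem:extend}. Adjoining the remaining $D-|J|$ variables turns it into $W_J$.
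\end{proof}

\begin{prop}\label{prop:Ext}
If $M$ is a finitely generated $R$-module and $j\geq1$, then $\dim\Ext^j_R(M,R)\leq D-j$.
\end{prop}
\begin{proof}
Put $E=\Ext^j_R(M,R)$. If $j>D$, then $E=0$ by Lemma \ref{lem:inj} with $J=\emptyset$. Let $j\leq D$, and resolve $M$ by free modules $F_\bullet$ of finite rank. Then $E$ is the cohomology of the complex $\Hom_R(F_\bullet,R)$, whose differentials $T$ are matrices over $R$. The same matrices, acting on formal sums, compute $\Ext_R(M,W_J)$.

Let $b$ be a cocycle of degree $j$, and let $J$ be any set of $D-j+1$ directions. By Lemma \ref{lem:inj}, $\Ext^j_R(M,W_J)=0$, so $b=Tu$ with $u$ extended along $J$. By Lemma \ref{lem:cut}, the class of $b$ in $E$ is annihilated by a nonzero $f_J\in R_J$ with coefficients $0,\pm1$.

A prime ideal $\mathfrak p\supset\Ann(E)$ contains the annihilator of one of finitely many generators of $E$. It therefore contains such an $f_J$ for every $J$. The domain $R/\mathfrak p$ is finitely generated over a prime field $\ZZ_p$, and each $f_J$ remains nonzero modulo $p$. Hence any $D-j+1$ of the $x_i$ are algebraically dependent in $R/\mathfrak p$. Elements of $\Lambda_{\tor}$ map to roots of unity, so a transcendence basis can be chosen among the $x_i$. Lemma \ref{lem:dim} gives $\dim R/\mathfrak p\leq D-j$.
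\end{proof}

This yields the bounds of \cite[Proposition 25]{RY}.

\begin{cor}
For every stabilizer code $\mathfrak C$:
\begin{enumerate}
\item $\dim Q^i(\mathfrak C)\leq D-1-i$, so $Q^i(\mathfrak C)=0$ for $i\geq D$.
\item If $\mathfrak C$ is saturated, then $\dim Q^i(\mathfrak C)\leq D-2-i$, so $Q^i(\mathfrak C)=0$ for $i\geq D-1$.
\item If $D\geq1$, then $Q^{D-1}(\mathfrak C)\cong\Ext^D_R(\overline{Z(\mathfrak C)},R)$.
\end{enumerate}
\end{cor}
\begin{proof}
1. is a case of Proposition \ref{prop:Ext}. Let $M$ be the cokernel of the embedding $P/L^{\omega\omega}\to R^t$ in Proposition \ref{prop:sat}. For $j\geq1$ the module
\begin{equation}\label{eq:shift}
\Ext^j_R(\overline{P/L^{\omega\omega}},R)\cong\Ext^{j+1}_R(\overline M,R)
\end{equation}
has dimension at most $D-1-j$, which proves 2. In particular \eqref{eq:shift} vanishes for $j\geq D$. Now 3. follows from the long exact sequence of $0\to Z(\mathfrak C)\to P/L\to P/L^{\omega\omega}\to0$.
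\end{proof}

\section{Examples}

The first example shows that the distance found by the pigeonhole principle can really be large. The second shows how the proof breaks down without saturation. In both, $R=\ZZ_n[x^{\pm1},y^{\pm1}]$ and $\omega_0((a,b),(a',b'))=a\cdot b'-b\cdot a'$. A bar inverts the variables.

\subsection{Toric code and its long-period variants}

Let $h\in\ZZ_n[x]$ have invertible constant and leading coefficients. Let $L\subset R^4$ be generated by
\begin{equation}
g_1=(\overline h,\,1-\overline y,\,0,\,0),\qquad g_2=(0,\,0,\,y-1,\,h).
\end{equation}
The choice $h=1-x$ gives the toric code. In general
\begin{equation}
\epsilon(a_1,a_2,b_1,b_2)=\big(hb_1+(1-y)b_2,\ (1-\overline y)a_1-\overline ha_2\big).
\end{equation}
Since $1-y,h$ is a regular sequence, $\ker\epsilon=L$ and the code is Lagrangian. The excitation $e=(1,0)$ is created by $u=(0,0,h^{-1},0)$, where $h^{-1}$ is expanded as a power series in $x$. It can be moved by $m$ steps in the $x$ direction exactly when $h$ divides $x^m-1$. For $n=2$ and $h$ primitive of degree $d$, the least such $m$ is $2^d-1$. Thus the exponential dependence on the range in Remark \ref{rmk:bound} cannot be removed. This phenomenon was observed by Haah \cite[Section 7]{Haah}.

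\subsection{Stack of Ising chains}

Let $L\subset R^2$ be generated by $(1-\overline y,0)$. Then $L^{\omega\omega}=R\oplus0$, so the code is not saturated. Statement (b) in the proof of Lemma \ref{lem:strip} fails for the coordinate $y$: the operator $(y^N-y^{-N},0)$ lies in $L$, but its two halves do not. Mobility fails as well, because $Q(\mathfrak C)=R/(1-y)\cong\ZZ_n[x^{\pm1}]$.

\appendix

\section{Commutative algebra}

All rings are commutative. Proposition \ref{prop:mobile} uses only the first two lemmas below.

\begin{lem}\label{lem:Hilbert}
A finitely generated ring is Noetherian. Over a Noetherian ring $S$, submodules of finitely generated modules are finitely generated, and $S[y]$ and $S[y^{\pm1}]$ are Noetherian.
\end{lem}
\begin{proof}
This is Hilbert's basis theorem, see \cite[Section 1.4]{Eisenbud}.
\end{proof}

\begin{lem}\label{lem:extend}
If $A'\subset A$ are $\ZZ_n$-modules, every additive map $A'\to\ZZ_n$ extends to $A$.
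\end{lem}
\begin{proof}
Identify $\ZZ_n$ with the $n$-torsion of the divisible group $\mathbb Q/\ZZ$. Homomorphisms into a divisible group always extend, and the extension takes values in the $n$-torsion because $nA=0$.
\end{proof}

\begin{lem}\label{lem:dim}
A finitely generated ring of Krull dimension zero is finite. The Krull dimension of a finitely generated domain over a field equals its transcendence degree.
\end{lem}
\begin{proof}
A Noetherian ring of dimension zero has finite length \cite[Theorem 2.14]{Eisenbud}. If it is finitely generated, its residue fields are finite by the Nullstellensatz \cite[Theorem 4.19]{Eisenbud}, so the ring is finite. For the second statement see \cite[Section 13.1]{Eisenbud}.
\end{proof}

\begin{lem}\label{lem:Baer}
A module $X$ has injective dimension at most $c$ if and only if $\Ext^{c+1}(M,X)=0$ for all finitely generated $M$.
\end{lem}
\begin{proof}
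This follows from Baer's criterion, see \cite[Proposition 3.1.10]{BH}.
\end{proof}

\end{document}
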